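\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
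\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Atheorem}{Theorem A}
\newtheorem*{Btheorem}{Theorem B}
\newtheorem*{Ctheorem}{Theorem C}
\newtheorem*{Dtheorem}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Initial Newton hypersurfaces of discriminants]{Initial Newton hypersurfaces of discriminants\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(f_1,\dots,f_p):(X,x)\to(\C^p,0)$ be a morphism which is finite on its critical locus, where $(X,x)$ is any reduced complex analytic germ of pure dimension $n\geq p$. We prove that the ideals $(f_1),\dots,(f_p)$ determine the initial Newton hypersurface of its discriminant, up to rescaling the variables. Garc\'{\i}a Barroso and Popescu-Pampu had proved this for finite morphisms on normal surfaces. When the singular locus of $X$ has dimension at most $p-2$, we show that the ideals generated by the $f_i$ in the ring of \emph{continuous} functions suffice, and we compute the invariant from a resolution. We also prove two converses. For arbitrary morphisms, we find the necessary and sufficient condition for the invariance to hold. In equisingular families of normal surfaces, the invariant is complete. The proofs rest on the specialization of the conormal space of the graph of the morphism.
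\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P\in\C\{u_1,\dots,u_p\}$ define a germ $D$ of effective divisor on $(\C^p,0)$. The terms of $P$ whose exponents lie on compact faces of its Newton polyhedron form its \emph{initial Newton polynomial} $P_\caln$. The divisor $\boxed{D_\caln}$ of $P_\caln$ in $\C^p$ is determined by $D$. It will be called the \emph{initial Newton hypersurface} of $D$. The torus $\boxed{\T}:=(\C^*)^p$ acts on $\C^p$ by coordinatewise multiplication, and its elements are the \emph{toric automorphisms}.

Let $(X,x)$ be a reduced germ of pure dimension $n\geq p$. We say that a morphism $\varphi=(f_1,\dots,f_p):(X,x)\to(\C^p,0)$ has an \emph{isolated singularity} if it is finite on its critical locus. This is the condition under which the critical cycle has a direct image, the \emph{discriminant divisor} $\Delta_\varphi$. It holds for all finite morphisms, and for all morphisms $(\C^n,0)\to(\C^p,0)$ which define an isolated complete intersection singularity. Our main theorem is:

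\begin{Atheorem}
Let $\varphi:(X,x)\to(\C^p,0)$ have an isolated singularity.
\begin{enumerate}
\item Up to toric automorphisms, $(\Delta_\varphi)_\caln$ is determined by the ideals $(f_1),\dots,(f_p)$ of $\mathcal{O}_{X,x}$.
\item Among sources with $\dim\Sing X\leq p-2$, it is even determined by the germ of topological space $(X,x)$ and the $p$ principal ideals generated by the $f_i$ in its ring of continuous functions.
\end{enumerate}
\end{Atheorem}

The case of (1) in which $n=p=2$ and $X$ is normal is the main theorem of Garc\'{\i}a Barroso and Popescu-Pampu \cite[Theorem A]{GP 24}. It had been proved for $X=\C^2$ by Gryszka, Gwo\'zdziewicz and Parusi\'nski \cite{GGP 22}, after a special case due to Garc\'{\i}a Barroso, Gwo\'zdziewicz and Lenarcik \cite{GGL 15}. These papers, like the later study \cite{DM 24} of the topology of discriminant curves, rely on the theory of curves on surfaces. To our knowledge, part (2) is new already for $X=\C^2$.

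Morphisms with non-isolated singularities often still have a discriminant, provided that one discards the critical components contained in $Z(f_1\cdots f_p)$. We call it the \emph{toric discriminant} $\Delta^\T_\varphi$. The standard example is the Cerf diagram of an arbitrary function. Theorem A is false for toric discriminants in general (see Example \ref{ex:fail}), and we determine exactly when it holds. For $y\in\varphi^{-1}(0)$, set
\[
\nu_\varphi(y):=\liminf_{y'\to y}\ \min_{s\in\C^p,\ |s|=1}\Big\|\sum_i s_i\frac{df_i}{f_i}\Big|_{T_{y'}X}\Big\|\ \in[0,\infty],
\]
where $y'$ runs through $X_\reg\cap\varphi^{-1}(\T)$. Let $\kappa(\varphi)$ be the lower limit of $\nu_\varphi(y)$ as $y$ tends to $x$ in $\varphi^{-1}(0)\setminus\{x\}$. It is $\infty$ if this set is empty, and more generally for isolated singularities.

\begin{Btheorem}
Let $\varphi:(X,x)\to(\C^p,0)$ be any morphism whose components are not zero-divisors. The following are equivalent:
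\begin{enumerate}[(i)]
\item $\kappa(\varphi)=\infty$.
\item The toric discriminant exists for all choices of generators of $(f_1),\dots,(f_p)$, and its initial Newton hypersurface is independent of the choice, up to toric automorphisms.
\item The toric discriminant exists for all such choices, and its multiplicity at $0$ is independent of the choice.
\end{enumerate}
\end{Btheorem}

These conditions hold for the Cerf diagram of any non-zero-divisor with respect to a general linear form (see Example \ref{ex:cerf}). We also compute the invariant:

\begin{Ctheorem}
Assume that $p\geq2$, that $\dim\Sing X\leq p-2$, that no $f_i$ is a zero-divisor and that $\nu_\varphi=\infty$ on $\varphi^{-1}(0)\setminus\{x\}$. Then the initial forms of $\Delta^\T_\varphi$ and the edges of its Newton polyhedron are given, in terms of any good resolution of $f_1\cdots f_p$, by formulas \eqref{eq:resmult} and \eqref{eq:reslength}. In particular, this polyhedron is determined by the orders of the $f_i$ along the components of the total transform and by the Euler characteristics of its strata above $x$.
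\end{Ctheorem}

This extends \cite[Theorem C]{GP 24} to all dimensions. For $p=2$, formulas for the Newton polygon were found by Michel \cite{M 08} on normal surfaces, and by Sigur{\dh}sson \cite{Si 25} for an isolated hypersurface singularity together with a general linear form. Sigur{\dh}sson expected an extension to sources with isolated singularities of any dimension, which \eqref{eq:reslength} provides.

Our last result shows that, in the setting of \cite{GP 24}, the equivalence relation of Theorem A (2) has no other modulus. We prove it only for surfaces and along families.

\begin{Dtheorem}
In an equisingular family of finite morphisms from normal surface singularities to $(\C^2,0)$, the initial Newton curve of the discriminant is constant if and only if any two members differ by a homeomorphism of the sources and by continuous units which equal $1$ at the base point.
\end{Dtheorem}

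The method is as follows. Given a weight vector $w$, we let the graph of $(\tau^{-w_1}f_1,\dots,\tau^{-w_p}f_p)$ degenerate as $\tau\to0$. We show that the $w$-initial form of the discriminant is recorded by the components of the limit of its conormal space which lie above $x$. Multiplying the $f_i$ by units moves all these graphs by a single automorphism, which is toric above $x$. The family of graphs is a weighted form of MacPherson's graph construction \cite{M 74} and of the deformation used by Verdier \cite{V 83}. It takes the place of the pencils generated by the pairs $(f^b,g^a)$ in \cite{GP 24}.

\medskip
New notation is $\boxed{\text{boxed}}$. Section \ref{sec:back} defines discriminants, Section \ref{sec:sab} states a theorem of Sabbah, and Section \ref{sec:tame} studies $\kappa(\varphi)$. Sections \ref{sec:con} and \ref{sec:mil} give two expressions of the initial forms of discriminants. Theorems C, A, B and D are proved in Sections \ref{sec:res}, \ref{sec:inv}, \ref{sec:range} and \ref{sec:compl} respectively.

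\section{Background on discriminant divisors and their initial forms}
\label{sec:back}

In this section we define discriminant divisors for singular sources (see Definition \ref{def:disc}) and we reduce the comparison of initial Newton hypersurfaces to that of initial forms (see Lemma \ref{lem:glue}).
\medskip

We represent $(X,x)$ by a closed analytic subset of a small ball $\boxed{U}\subset\C^N$ centered at $x=0$, to which $\varphi$ extends. Vectors of $\C^p$ are multiplied coordinatewise, and a dot between them denotes the standard bilinear pairing. A {\bf unit} is a germ of map $\eps:(X,x)\to\T$, holomorphic unless it is said to be continuous. The systems of generators of the ideals $(f_1),\dots,(f_p)$ are thus the morphisms $\eps\varphi$. The letter $\boxed{\Omega}$ stands either for $\C^p$ or for $\T$. Whenever $\Omega=\T$, we assume that no $f_i$ is a zero-divisor.

We intersect analytic cycles in manifolds only when they meet properly. Such products are commutative and associative, and they satisfy the projection formula (see \cite{D 69}, \cite{F 98}).

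Let $\boxed{M}:=U\times\C^p$, with coordinates $(y,u)$. We write its covectors as $\xi\cdot dy+\eta\cdot du$, so that its projectivized cotangent bundle is $M\times\Pp^{N+p-1}$. The {\bf conormal space} $\boxed{\Con(Z)}$ of a closed analytic subset $Z\subsetneq M$ is the closure in this bundle of the set of conormal directions of $Z_\reg$. It has pure dimension $N+p-1$. Let $\boxed{L}$ be the submanifold $\{\xi=0\}$, of codimension $N$, and let $\boxed{G}\subset M$ be the graph of $\varphi|_X$.

\begin{definition}
The {\bf critical locus} $\boxed{\Xi_\varphi}$ is the image in $X$ of $\boxed{K_\varphi}:=\Con(G)\cap L$. That is, $y\in\Xi_\varphi$ when $d_y\varphi$ is not surjective on some limit at $y$ of tangent spaces of $X_\reg$. Let $\boxed{\Xi^\Omega_\varphi}$ be the closure of $\Xi_\varphi\cap\varphi^{-1}(\Omega)$. We say that $\varphi$ {\bf has a discriminant over $\Omega$} if $\Xi^\Omega_\varphi\cap\varphi^{-1}(0)\subseteq\{x\}$ near $x$. For $\Omega=\C^p$, we also say that $\varphi$ has an {\bf isolated singularity}.
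\end{definition}

In this situation, we choose $U$ and a polydisk $\boxed{B}\subset\C^p$ centered at $0$ such that $\Xi^\Omega_\varphi\cap\varphi^{-1}(B)\to B$ is finite.

\begin{lemma}\label{lem:dim}
If $\varphi$ has a discriminant over $\Omega$, then above $B\cap\Omega$ every irreducible component of $K_\varphi$ has dimension $p-1$.
\end{lemma}

\begin{proof}
The dimension is at least $p-1$, as $L$ has codimension $N$. The contact form $\xi\cdot dy+\eta\cdot du$ vanishes on the regular part of $\Con(G)$. By pulling it back to a resolution, one sees that it vanishes on the regular part of every analytic subset of $\Con(G)$. Hence $\eta\cdot du$ vanishes on the image of $K_\varphi$ by the map $(y,u,[0:\eta])\mapsto(u,[\eta])$, which is finite above $B\cap\Omega$. An integral subvariety of the contact manifold $\C^p\times\Pp^{p-1}$ has dimension at most $p-1$.
\end{proof}

\begin{definition}\label{def:disc}
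Assume that $\varphi$ has a discriminant over $\Omega$. Take the components of $K_\varphi$ above $B$ which meet $\{u\in\Omega\}$, with their multiplicities in the intersection of $\Con(G)$ and $L$. The direct image of this cycle in $B$ is an effective divisor $\boxed{\Delta^\Omega_\varphi}$. We call $\boxed{\Delta_\varphi}:=\Delta_\varphi^{\C^p}$ the {\bf discriminant divisor} and $\Delta^\T_\varphi$ the {\bf toric discriminant}.
\end{definition}

The divisor $\Delta^\T_\varphi$ contains no coordinate hyperplane. If $\Delta_\varphi$ exists, one gets $\Delta^\T_\varphi$ by removing these hyperplanes from it. The germs at $0$ of both divisors are independent of the embedding of $X$. Indeed, two embeddings become isomorphic after adding coordinates which vanish on $X$, and each such coordinate adds one free variable to $\xi$ and one equation to $L$.

\begin{remark}
If $\dim\Sing X\leq p-2$, this is the usual discriminant. At a general point of a $(p-1)$-dimensional component of $\Xi^\Omega_\varphi$, the space $X$ is smooth and $d\varphi$ has corank one, by Lemma \ref{lem:dim}. After renumbering, there are local coordinates $(f_1,\dots,f_{p-1},z_p,\dots,z_n)$. Then $K_\varphi$ projects isomorphically onto the complete intersection $\partial f_p/\partial z_p=\dots=\partial f_p/\partial z_n=0$, which is the subspace defined by the maximal minors of $d\varphi$. In particular, $\Delta_\varphi=\varphi_*Z(df_1\wedge\dots\wedge df_n)$ when $\varphi$ is finite and $X$ is normal, in agreement with \cite{GP 24}.
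\end{remark}

For $w\in\R^p_{>0}$, let $\init_wP$ be the sum of the terms of $P$ of lowest $w$-degree. If $D=Z(P)$, we set $\boxed{\init_wD}:=Z(\init_wP)$, a divisor on $\C^p$.

\begin{lemma}\label{lem:glue}
Let $D,D'$ be germs of effective divisors such that $\init_wD$ and $\init_wD'$ agree on $\Omega$ for all $w\in\Z^p_{>0}$. If $\Omega=\T$, assume that $D$ and $D'$ contain no coordinate hyperplane. Then $D_\caln=D'_\caln$.
\end{lemma}

\begin{proof}
Let $P,P'$ be defining series. The quotient $\init_wP'/\init_wP$ is a scalar times a Laurent monomial, and it is a scalar if $\Omega=\C^p$. This extends to all $w\in\R^p_{>0}$, since the normal fans of the Newton polyhedra are rational. For $w'$ close to $w$ one has $\init_{w'}P=\init_{w'}\init_wP$, and likewise for $P'$. So the quotient is locally constant in $w$, hence equal to a fixed $\lambda u^m$. It follows that $P'_\caln=\lambda u^mP_\caln$.

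It remains to see that $m=0$ when $\Omega=\T$. The minimum of a coordinate on a Newton polyhedron is attained at a vertex. Thus no variable divides $P_\caln$ or $P'_\caln$, and $m=0$.
\end{proof}

\section{A theorem of Sabbah on limits of conormal spaces}
\label{sec:sab}

In this section we state the facts about one-parameter degenerations which are used later, chiefly Theorem \ref{thm:sab}.
\medskip

Let $\calg\subset M\times\C$ be a closed analytic subset of pure dimension $n+1$, such that the last coordinate $\tau$ is not constant on any irreducible component. Let $G_\tau\subset M$ be its fibers. The {\bf relative conormal space} $\boxed{\calw}\subset M\times\Pp^{N+p-1}\times\C$ is the closure of the set of conormal directions of the fibers, taken at the points of $\calg_\reg$ where $\tau$ is a submersion. It is analytic, of pure dimension $N+p$.

The {\bf Milnor fiber} $\boxed{F_z}$ at $z\in M$ is the intersection of a small open ball centered at $z$ with $G_\tau$, for $\tau>0$ much smaller than the radius. It is empty if $z\notin G_0$. Its cohomology is the stalk at $z$ of the complex of nearby cycles of $\tau$, a construction which commutes with proper direct images (see \cite[Section 4.2]{D 04}). By the Milnor--L\^e fibration theorem,
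\begin{equation}\label{eq:stalk}
H^*(F_z,\C)=\varinjlim_{\calv}H^*(\calv\cap\calg^+,\C),
\end{equation}
where $\boxed{\calg^+}:=\calg\cap\{\tau\in\R_{>0}\}$ and $\calv$ runs through the neighborhoods of $(z,0)$.

Let $\boxed{\Eu_Z}$ be the local Euler obstruction of $Z$, defined in \cite{M 74}. We need only three of its properties: it is $0$ outside $Z$, it is $1$ on $Z_\reg$, and $\Eu_{Z'\times\C^p}(y,u)=\Eu_{Z'}(y)$. The following is Sabbah's specialization theorem \cite[Section 4]{S 85}.

\begin{theorem}\label{thm:sab}
The divisor of $\tau$ on $\calw$ is a locally finite sum
\begin{equation}\label{eq:spec}
\calw\cdot Z(\tau)=\sum_Z m_Z\Con(Z),
\end{equation}
where the $Z$ are irreducible closed analytic subsets of $G_0$ and $m_Z\in\Z_{>0}$. For every $z\in M$,
\[
\int_{F_z}\Eu_\calg\,d\chi=\sum_Z(-1)^{n-\dim Z}m_Z\Eu_Z(z).
\]
\end{theorem}

The integral is taken with respect to the Euler characteristic. It equals $\chi(F_z)$ when $\calg$ is smooth along $F_z$.

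\section{Tame morphisms}
\label{sec:tame}

In this section we study the number $\kappa(\varphi)$ and we give two examples with non-isolated singularities. No $f_i$ is a zero-divisor here.
\medskip

Set $\boxed{X^\circ}:=X_\reg\cap\varphi^{-1}(\T)$ and $\boxed{\omega_s}:=\sum_is_i\,df_i/f_i$ for $s\in\C^p$. Let $\boxed{W}\subset U\times\Pp^{N+p-1}$ be the closure of
\[
\{(y,[\xi:s])\ :\ y\in X^\circ,\ \ \xi+\omega_s\text{ vanishes on }T_yX\}.
\]
It is analytic, of pure dimension $N+p-1$. Above $\varphi^{-1}(\T)$, the substitution $s=u\eta$ identifies it with $\Con(G)$. This space goes back to Kashiwara and Kawai \cite{KK 79}. The next lemma is an elementary form of the description of its slopes by Brian\c{c}on, Maisonobe and Merle \cite{BMM 02}.

\begin{lemma}\label{lem:res}
If $(y,[\xi:s])\in W$ and $\varphi(y)=0$, then $w\cdot s=0$ for some $w\in\Z^p_{>0}$.
\end{lemma}

\begin{proof}
Take a holomorphic arc $(y(t),[\xi(t):s(t)])$ in $W$ through this point, with $y(t)\in X^\circ$ for $t\neq0$. Put $g_i(t):=f_i(y(t))$. Then $\xi(t)\cdot y'(t)+\sum_is_i(t)g_i'(t)/g_i(t)=0$. The residue at $t=0$ gives the claim, with $w_i=\ord_tg_i$.
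\end{proof}

\begin{definition}
For $y\in X$, let $\boxed{\nu_\varphi(y)}\in[0,\infty]$ be the minimum of $|\xi|/|s|$ on the fiber of $W$ above $y$. Let $\boxed{\kappa(\varphi)}$ be its lower limit as $y\to x$ in $\varphi^{-1}(0)\setminus\{x\}$. We call $\varphi$ {\bf tame} if $\kappa(\varphi)>0$. We say that $\varphi$ has a {\bf logarithmically isolated singularity} if $\nu_\varphi=\infty$ on $\varphi^{-1}(0)\setminus\{x\}$ near $x$.
\end{definition}

On $X^\circ$ one has $\nu_\varphi(y)=\min_{|s|=1}\|\omega_s|_{T_yX}\|$. Since $W$ is proper over $U$, the definition agrees with that of the introduction.

\begin{lemma}\label{lem:impl}
Each of the following properties implies the next one: $\varphi$ has an isolated singularity; $\varphi$ has a logarithmically isolated singularity; $\kappa(\varphi)=\infty$; $\varphi$ is tame; $\varphi$ has a discriminant over $\T$. The first three are preserved by multiplication by units.
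\end{lemma}

\begin{proof}
Near a non-critical point, $d\varphi$ is uniformly surjective on the tangent spaces of $X_\reg$. So $\|\omega_s\|$ is bounded below by a positive constant times $\max_i|s_i/f_i|$, which gives the first implication. The next two are clear. The function $\nu_\varphi$ vanishes on $\Xi_\varphi\cap\varphi^{-1}(\T)$ and is lower semicontinuous, so it vanishes on $\Xi^\T_\varphi$. This gives the last implication.

Finally, $d(\eps\varphi)=\eps\,d\varphi$ along $\varphi^{-1}(0)$, and replacing $\varphi$ by $\eps\varphi$ changes $\omega_s$ by the form $\sum_i s_i\,d\eps_i/\eps_i$, which is bounded for $|s|=1$.
\end{proof}

\begin{example}\label{ex:cerf}
Let $f$ be any non-zero-divisor vanishing at $x$. By \cite{H 77}, $Z(f)$ has a stratification satisfying Thom's condition: every limit at $y\in Z(f)$ of kernels of $df$ on $X_\reg\setminus Z(f)$ contains the tangent space of the stratum of $y$. Let $g$ be a non-zero-divisor vanishing at $x$, which is submersive on the strata at the points of $Z(f)\cap Z(g)\setminus\{x\}$. A general linear form has this property. Then $(f,g)$ has a logarithmically isolated singularity.

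Indeed, suppose that $\omega_s$ stays bounded, with $|s|=1$, along a sequence tending to such a point. Restricting to $\ker df$ shows that $s_2/g$ is bounded. Hence $s_2\to0$ and $df/f$ is bounded. This contradicts Lemma \ref{lem:res} applied to the single function $f$.
\end{example}

\begin{example}\label{ex:fail}
On $\C^3$, the morphisms $\varphi_k:=((1+y_3^k)y_1,\ y_1+y_2^2)$, for $k\geq1$, differ by units. Outside $Z(y_1)$, the maximal minors of $d\varphi_k$ generate the ideal $(y_2,y_3^{k-1})$. Hence $\Delta^\T_{\varphi_k}=(k-1)Z(u_1-u_2)$. So the existence of toric discriminants does not imply their invariance.
\end{example}

\section{Expressing initial forms of discriminants using conormal spaces}
\label{sec:con}

In this section we attach to every morphism and every weight vector a divisor $\Theta_w(\varphi)$ whose behavior under multiplication by units is evident. Then we identify it with the initial form of the discriminant (see Proposition \ref{prop:key}).
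\medskip

Fix $w\in\Z^p_{>0}$ and write $\boxed{\tau^w}:=(\tau^{w_1},\dots,\tau^{w_p})$. From now on, $\boxed{\calg}$ is the closure in $M\times\C$ of
\[
\{(y,u,\tau)\in X\times\C^p\times\C^*\ :\ \varphi(y)=\tau^wu\}.
\]
Thus $G_\tau$ is the graph of $\tau^{-w}\varphi$ for $\tau\neq0$, and $G_0\subset\varphi^{-1}(0)\times\C^p$. Above $\C^*$, the automorphism
\begin{equation}\label{eq:triv}
(y,u,[\xi:\eta],\tau)\longmapsto(y,\tau^wu,[\xi:\tau^{-w}\eta],\tau)
\end{equation}
sends $\calw$ to $\Con(G)\times\C^*$ and preserves $L\times\C^*$.

\begin{definition}
A set $Z$ occurring in \eqref{eq:spec} is {\bf central} if it is contained in $\{x\}\times\C^p$, and {\bf lateral} otherwise. We put
\[
\boxed{\Theta_w(\varphi)}:=\sum_Hm_{\{x\}\times H}\,H,
\]
the sum being over the hypersurfaces $H\subset\C^p$ such that $\{x\}\times H$ occurs in \eqref{eq:spec}.
\end{definition}

This divisor is unaffected by shrinking $U$.

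\begin{lemma}\label{lem:theta}
For every unit $\eps$, one has $\Theta_w(\eps\varphi)=\eps(x)\,\Theta_w(\varphi)$.
\end{lemma}

\begin{proof}
Extend $\eps$ to a holomorphic map $U\to\T$. For all $\tau\neq0$, the automorphism $(y,u)\mapsto(y,\eps(y)u)$ of $M$ sends the graph of $\tau^{-w}\varphi$ to that of $\tau^{-w}\eps\varphi$. So it identifies the two cycles \eqref{eq:spec}. It sends $\{x\}\times H$ to $\{x\}\times\eps(x)H$.
\end{proof}

\begin{lemma}\label{lem:lat}
For $U$ small enough, every lateral set $Z$ has the following properties.
\begin{enumerate}
\item If $\varphi$ has an isolated singularity, then $\eta=0$ on $\Con(Z)$.
\item If $\varphi$ has a logarithmically isolated singularity and $Z$ meets $U\times\T$, then $\eta=0$ on $\Con(Z)$.
\item If $\varphi$ is tame, then $\Con(Z)$ does not meet $L$ above $U\times\T$.
\end{enumerate}
In the first two cases, $\Con(Z)\cap L=\emptyset$ and $Z$ has the form $Z'\times\C^p$.
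\end{lemma}

\begin{proof}
The points $(y,u,[\xi:\eta])$ with $y\neq x$ are dense in the irreducible set $\Con(Z)$. If $Z$ meets $U\times\T$, so are those with $y\neq x$ and $u\in\T$. Such a point satisfies $\varphi(y)=0$. It is a limit of points $(y_k,u_k,[\xi_k:\eta_k])\in\Con(G_{\tau_k})$, with $y_k\in X_\reg$, $0\neq\tau_k\to0$ and $(\xi_k,\eta_k)\to(\xi,\eta)$. The conormality condition reads
\begin{equation}\label{eq:conormal}
\xi_k+(\tau_k^{-w}\eta_k)\cdot d\varphi=0\quad\text{on }T_{y_k}X.
\end{equation}
In case (1), the point $y$ is not critical. So $\tau_k^{-w}\eta_k$ is bounded, and $\eta=0$.

If $u\in\T$, then $\tau_k^{-w}=u_k/\varphi(y_k)$, and \eqref{eq:conormal} becomes $\xi_k+\omega_{u_k\eta_k}=0$. Hence $(y,[\xi:u\eta])\in W$. In case (2), this forces $\eta=0$. In case (3), choose $U$ and $\delta>0$ such that $\nu_\varphi\geq\delta$ on $\varphi^{-1}(0)\setminus\{x\}$. We get $|\xi|\geq\delta|u\eta|$ on a dense subset of $\Con(Z)$, hence on all of it. This excludes $\xi=0$ when $u\in\T$.

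Finally, if $\eta=0$ on $\Con(Z)$, then the vector fields $\partial/\partial u_i$ are tangent to $Z$, so their flows preserve it.
\end{proof}

\begin{proposition}\label{prop:key}
Assume either that $\varphi$ has an isolated singularity and $\Omega=\C^p$, or that $\varphi$ is tame and $\Omega=\T$. Then $\init_w\Delta^\Omega_\varphi=\Theta_w(\varphi)$ on $\Omega$.
\end{proposition}

\begin{proof}
We work above the open set
\[
O:=\{(u,\tau)\in\Omega\times\C\ :\ \tau^wu\in B\},
\]
which contains $\Omega\times\{0\}$. Let $q$ be the projection to $O$, and let $\calk:=\calw\cap(L\times\C)$. Every component of $\calk$ has dimension at least $p$.

\smallskip
{\bf Claim 1:} \emph{$\calk$ has pure dimension $p$ and no component in $Z(\tau)$, and $q:\calk\to O$ is proper.}

By Lemma \ref{lem:lat}, only the central sets $Z=\{x\}\times V$ contribute to $\calk\cap Z(\tau)$. The conormal space of such a set is defined by $y=x$ and by the condition that $(u,\eta)$ lie in the closure of the conormal bundle of $V_\reg$ in $\C^p$, with no condition on $\xi$. Hence
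\begin{equation}\label{eq:central}
\Con(\{x\}\times V)\cdot L=\{x\}\times\Con(V),
\end{equation}
with multiplicity one. Here $\Con(V)\subset\C^p\times\Pp^{p-1}$ is empty if $V=\C^p$, and has dimension $p-1$ otherwise. So no component of $\calk$ lies in $Z(\tau)$.

By \eqref{eq:triv}, the dense subset $\calk\setminus Z(\tau)$ is the product of $\C^*$ and of the part of $K_\varphi$ above $B\cap\Omega$. Lemma \ref{lem:dim} gives its dimension. We see also that all points of $\calk$ satisfy $y\in\Xi^\Omega_\varphi$ and $\varphi(y)=\tau^wu$. As $\Xi^\Omega_\varphi$ is proper above $B$, the map $q$ is proper on $\calk$.

\smallskip
We now regard $\calk$ as the intersection cycle $\calw\cdot(L\times\C)$.

\smallskip
{\bf Claim 2:} \emph{The restriction of the divisor $q_*\calk$ to $\Omega\times\{0\}$ is $\init_w\Delta^\Omega_\varphi$.}

Let $P$ define $\Delta^\Omega_\varphi$ on $B$ and let $d$ be the $w$-degree of $\init_wP$. The function $\tau^{-d}P(\tau^wu)$ is holomorphic on $O$, and it equals $\init_wP$ for $\tau=0$. By \eqref{eq:triv}, its divisor agrees with $q_*\calk$ where $\tau\neq0$. Neither divisor contains $Z(\tau)$, so they are equal.

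\smallskip
By Claim 1, the cycles $\calw$, $L\times\C$ and $Z(\tau)$ meet properly. The projection formula, together with \eqref{eq:spec} and \eqref{eq:central}, gives
\[
q_*\calk\cdot Z(\tau)=q_*\big((\calw\cdot Z(\tau))\cdot(L\times\C)\big)=\sum_Vm_{\{x\}\times V}\ q_*\Con(V).
\]
The cycle $q_*\Con(V)$ is $V$ if $V$ is a hypersurface, and is zero otherwise. So the right side is $\Theta_w(\varphi)$, and Claim 2 ends the proof.
\end{proof}

\section{Expressing initial forms of discriminants using Milnor fibers}
\label{sec:mil}

In this section we show that the initial form of the discriminant measures the jumps of an Euler characteristic of topological nature (see Proposition \ref{prop:euler}). Reading a discriminant from such jumps is the idea behind Esterov's Euler discriminants \cite{E 13}.
\medskip

For $c\in\C^p$, let $\boxed{\chi_w(\varphi,c)}$ be the Euler characteristic of the Milnor fiber $F_{(x,c)}$ of the family $\calg$. It is defined for every morphism $\varphi$.

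\begin{lemma}\label{lem:chi}
Let $\tilde\varphi:(\tilde X,\tilde x)\to(\C^p,0)$ be a second morphism. Assume that $\tilde\varphi\circ\Phi=\eps\varphi$, where $\Phi:(X,x)\to(\tilde X,\tilde x)$ is a homeomorphism and $\eps$ is a continuous unit. Then $\chi_w(\tilde\varphi,\eps(x)c)=\chi_w(\varphi,c)$ for all $c\in\C^p$.
\end{lemma}

\begin{proof}
The homeomorphism $(y,u,\tau)\mapsto(\Phi(y),\eps(y)u,\tau)$ identifies the sets $\calg^+$ of the two morphisms and sends $(x,c,0)$ to $(\tilde x,\eps(x)c,0)$. Apply \eqref{eq:stalk}.
\end{proof}

\begin{proposition}\label{prop:euler}
Let $\dim\Sing X\leq p-2$. Assume either that $\varphi$ has an isolated singularity and $\Omega=\C^p$, or that it has a logarithmically isolated singularity and $\Omega=\T$. Then there are an integer $e_w$ and an analytic subset $A\subset\C^p$ of codimension at least two such that
\[
\chi_w(\varphi,c)=e_w-(-1)^{n-p}\mult_c(\init_w\Delta^\Omega_\varphi)\quad\text{for all }c\in\Omega\setminus A.
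\]
\end{proposition}

\begin{proof}
The closure of $\calg\cap\{y\in\Sing X,\ \tau\neq0\}$ is analytic, has dimension at most $p-1$ and has no component in $Z(\tau)$. So the set $\boxed{A_0}$ of those $c$ for which it contains $(x,c,0)$ has dimension at most $p-2$. Let $A$ be the union of $A_0$, of the singular locus of the support of $\Theta_w(\varphi)$, and of the sets $V$ of codimension at least two such that $\{x\}\times V$ occurs in \eqref{eq:spec}.

For $c\in\Omega\setminus A$, the space $\calg$ is smooth along $F_{(x,c)}$. Theorem \ref{thm:sab} gives
\[
\chi_w(\varphi,c)=\sum_Z(-1)^{n-\dim Z}m_Z\Eu_Z(x,c).
\]
The sets of the form $Z'\times\C^p$ contribute an integer $e_w$ independent of $c$. By Lemma \ref{lem:lat}, they include all lateral sets which meet $U\times\Omega$. Any other set $Z$ containing $(x,c)$ has the form $\{x\}\times H$, where $H$ is a hypersurface smooth at $c$. These sets contribute $(-1)^{n-p+1}\mult_c\Theta_w(\varphi)$. We conclude by Proposition \ref{prop:key}.
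\end{proof}

\section{Combinatorial invariance of Jacobian Newton polyhedra}
\label{sec:res}

In this section we prove Theorem C by computing $\chi_w$ on a resolution. The computation follows the pattern of A'Campo's formula \cite{A 75} and of Sabbah's version of it for several functions \cite{S 90}.
\medskip

Assume that no $f_i$ is a zero-divisor. A {\bf good resolution} of $f_1\cdots f_p$ is a projective resolution $\pi:Y\to X$, which is an isomorphism above $X^\circ$, and such that the zero set of $\pi^*(f_1\cdots f_p)$ has simple normal crossings. Let $E_j$ be the components of this zero set, and put
\[
\boxed{v_j}:=(\ord_{E_j}f_1,\dots,\ord_{E_j}f_p)\in\Z^p_{\geq0}.
\]
For a set $I$ of indices, we use the following objects.
\begin{itemize}
\item $\boxed{E_I^\circ}$ is the set of points of $\pi^{-1}(x)$ which lie on $E_j$ exactly for $j\in I$.
\item $\boxed{\T_I}\subset\T$ is the image of $(\C^*)^I$ by the monomial map $\boxed{\mu_I}(z):=\prod_{j\in I}z_j^{v_j}$.
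\item $\boxed{d_I}$ is the index of the lattice $\sum_{j\in I}\Z v_j$ in its saturation in $\Z^p$.
\end{itemize}
Near $y\in E_I^\circ$, choose coordinates $z$ with $E_j=Z(z_j)$ for $j\in I$. Then $\varphi\circ\pi=\eps\mu_I$ for a unit $\eps$. The class $\boxed{h_I(y)}\in\T/\T_I$ of $\eps(y)$ is independent of the coordinates. The map $h_I$ is algebraic, because $\pi^{-1}(x)$ is projective and $h_I$ is given by restrictions of Laurent monomials in the $\pi^*f_i$.

Let $\boxed{\cali(w)}$ consist of the sets $I$ such that the vectors $(v_j)_{j\in I}$ are linearly independent and $w\in\sum_{j\in I}\R_{>0}v_j$.

\begin{lemma}\label{lem:mono}
Regard $\mu_I$ as a germ on $(\C^n,0)$, and let $c\in\T$. Then $\chi_w(\mu_I,c)=d_I$ if $I\in\cali(w)$ and $c\in\T_I$. Otherwise $\chi_w(\mu_I,c)=0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the kernel of $\mu_I$ on $(S^1)^I$. In \eqref{eq:stalk}, use the neighborhoods $\calv$ on which all the quantities $|z_k|$, $|\tau|$, $\big|\log|u_i/c_i|\big|$ and $|\arg(u_i/c_i)|$ are less than $\rho$. On $\calg^+$ we have $u=\tau^{-w}\mu_I(z)$. The conditions involving $\tau$ and $(z_j)_{j\in I}$ therefore split into affine inequalities in $\log\tau$ and the $\log|z_j|$, and conditions on the arguments of the $z_j$. For small $\rho$, the set $\calv\cap\calg^+$ is thus empty or homeomorphic to the product of $\Gamma$ and of a convex set, compatibly with inclusions. Hence $\chi_w(\mu_I,c)$ is $\chi(\Gamma)$ if $(0,c,0)$ is in the closure of $\calg^+$, and is $0$ otherwise.

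If the $v_j$ are dependent, then $\chi(\Gamma)=0$. Assume that they are independent, so that $\Gamma$ has $d_I$ elements. Suppose that $\tau^{-w}\mu_I(z)\to c$ along a sequence with $z\to0$ and $\tau\to0^+$. Then $\sum_j(\log|z_j|)v_j-(\log\tau)w$ is bounded. So $w=\sum_jb_jv_j$ for some real $b_j$, and each $\log|z_j|-b_j\log\tau$ is bounded, which forces $b_j>0$. Moreover $\tau^w\in\T_I$, so $c\in\T_I$. Conversely, if $w=\sum_jb_jv_j$ with all $b_j>0$ and $c=\mu_I(\zeta)$, then $z_j=\tau^{b_j}\zeta_j$ gives such a sequence.
\end{proof}

\begin{Ctheorem}
Assume that $p\geq2$, that $\dim\Sing X\leq p-2$ and that $\varphi$ has a logarithmically isolated singularity.
\begin{enumerate}
\item Let $H\subset\T$ be an irreducible algebraic hypersurface. Take $c$ general in $H$ and $c'$ general in $\T$. The coefficient of $H$ in $\init_w\Delta^\T_\varphi$ is
\begin{equation}\label{eq:resmult}
(-1)^{n-p}\sum_{I\in\cali(w)}d_I\Big(\chi\big(h_I^{-1}(c'\T_I)\big)-\chi\big(h_I^{-1}(c\T_I)\big)\Big).
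\end{equation}
\item Let $m\in\Z^p$ be primitive. For $w\in m^\perp\cap\Z^p_{>0}$ outside finitely many proper subspaces of $m^\perp$, the face of the Newton polyhedron of $\Delta^\T_\varphi$ on which $w$ is minimal is a point or a segment parallel to $m$. Its integral length is
\begin{equation}\label{eq:reslength}
\ell(w)=(-1)^{n-p+1}\sum_{I\in\cali(w),\ |I|=p-1}d_I\,\chi(E_I^\circ).
\end{equation}
\item This polyhedron is determined by the vectors $v_j$ and by the numbers $\chi(E_I^\circ)$ with $|I|=p-1$.
\end{enumerate}
\end{Ctheorem}

\begin{proof}
(1) The resolution induces a proper map from the family $\calg$ of $\varphi\circ\pi$ to that of $\varphi$. For $c\in\T\setminus A_0$, it is an isomorphism above the points near $(x,c,0)$ with $\tau\neq0$. Since nearby cycles commute with proper direct images, $\chi_w(\varphi,c)$ is the Euler integral, over $y\in\pi^{-1}(x)$, of the same number for the germ of $\varphi\circ\pi$ at $y$. Lemmas \ref{lem:chi} and \ref{lem:mono} give
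\begin{equation}\label{eq:chires}
\chi_w(\varphi,c)=\sum_{I\in\cali(w)}d_I\,\chi\big(h_I^{-1}(c\T_I)\big).
\end{equation}
Now apply Proposition \ref{prop:euler}.

(2) Consider the subspaces spanned by some of the $v_j$, and the subspaces orthogonal to the compact faces. Take $w$ outside those of them which do not contain $m^\perp$. The face of $w$ is then as stated. So $\init_w\Delta^\T_\varphi$ is defined on $\T$ by $R(u^m)$, where $R$ is a polynomial of degree $\ell(w)$ with $R(0)\neq0$.

If $I\in\cali(w)$, then either $|I|=p$ and $\T_I=\T$, or $|I|=p-1$ and $u^m$ identifies $\T/\T_I$ with $\C^*$. No hypersurface $\{u^m=\lambda\}$ is contained in $A$. Hence \eqref{eq:chires} and Proposition \ref{prop:euler} show that the function
\[
\lambda\longmapsto(-1)^{n-p}\ord_\lambda R+\sum_{I\in\cali(w),\ |I|=p-1}d_I\,\chi(h_I^{-1}(\lambda))
\]
is constant on $\C^*$. Its Euler integral vanishes, since $\chi(\C^*)=0$. This is \eqref{eq:reslength}.

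(3) Move $w$ along a general path in $\R^p_{>0}$. When it crosses $m^\perp$ with $w\cdot m$ decreasing, the vertex on which $w$ is minimal moves by $\ell(w)m$. So (2) determines the set of vertices up to translation. The translation is fixed by the fact that the polyhedron meets every coordinate hyperplane.
\end{proof}

For $\varphi=(f,g)$ and $w=(a,b)$ primitive, the sums \eqref{eq:resmult} and \eqref{eq:reslength} involve only the components with $v_j=d_j(a,b)$, and $h_j$ is the restriction of $f^b/g^a$. Thus \eqref{eq:resmult} gives the roots of each edge polynomial together with their multiplicities.

\section{Invariance of the initial Newton hypersurface}
\label{sec:inv}

In this section we prove Theorem A, in a form which specifies the toric automorphism, and its analog for tame morphisms (see Proposition \ref{prop:tame}).
\medskip

In a local ring, two generators of the same principal ideal differ by an invertible element. This applies both to holomorphic and to continuous germs. The statement of the introduction therefore results from the following one.

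\begin{Atheorem}
Let $\varphi:(X,x)\to(\C^p,0)$ have an isolated singularity.
\begin{enumerate}
\item For every holomorphic unit $\eps$, the morphism $\eps\varphi$ has an isolated singularity, and $(\Delta_{\eps\varphi})_\caln=\eps(x)\,(\Delta_\varphi)_\caln$.
\item Let $\tilde\varphi:(\tilde X,\tilde x)\to(\C^p,0)$ also have an isolated singularity, and let $\Sing X$ and $\Sing\tilde X$ have dimension at most $p-2$. If $\tilde\varphi\circ\Phi=\eps\varphi$ for a homeomorphism $\Phi:(X,x)\to(\tilde X,\tilde x)$ and a continuous unit $\eps$, then $(\Delta_{\tilde\varphi})_\caln=\eps(x)\,(\Delta_\varphi)_\caln$.
\end{enumerate}
\end{Atheorem}

\begin{proof}
(1) The first assertion holds because $d(\eps\varphi)=\eps\,d\varphi$ along $\varphi^{-1}(0)$. For all $w\in\Z^p_{>0}$, Proposition \ref{prop:key} and Lemma \ref{lem:theta} give
\[
\init_w\Delta_{\eps\varphi}=\Theta_w(\eps\varphi)=\eps(x)\,\Theta_w(\varphi)=\init_w(\eps(x)\Delta_\varphi).
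\]
We conclude by Lemma \ref{lem:glue}.

(2) Being homeomorphic, the two germs have the same dimension. By Lemma \ref{lem:chi} and Proposition \ref{prop:euler}, the difference
\[
\mult_{\eps(x)c}(\init_w\Delta_{\tilde\varphi})-\mult_c(\init_w\Delta_\varphi)
\]
is constant for $c$ outside a subset of codimension at least two. It vanishes for general $c$. Hence $\init_w\Delta_{\tilde\varphi}=\eps(x)\init_w\Delta_\varphi$, and Lemma \ref{lem:glue} applies again.
\end{proof}

The same two proofs, with $\Omega=\T$, give:

\begin{proposition}\label{prop:tame}
If $\varphi$ and $\eps\varphi$ are both tame, then $(\Delta^\T_{\eps\varphi})_\caln=\eps(x)\,(\Delta^\T_\varphi)_\caln$. Theorem A (2) holds for the toric discriminants of morphisms with logarithmically isolated singularities.
\end{proposition}

\begin{remark}
The hypothesis on the singular loci in Theorem A (2) cannot be dropped. The function $y_1$ has no critical point on the cusp $y_2^2=y_1^3$. Its pullback $t^2$ by the normalization, which is a homeomorphism, has one.
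\end{remark}

\section{The exact range of validity of the invariance}
\label{sec:range}

In this section we prove Theorem B. When $\kappa(\varphi)$ is finite, we find a unit whose small perturbations make a critical point of the zero fiber split off from $x$.

\begin{Btheorem}
Assume that no $f_i$ is a zero-divisor. The following are equivalent:
\begin{enumerate}[(i)]
\item $\kappa(\varphi)=\infty$.
\item $\Delta^\T_{\eps\varphi}$ exists for every unit $\eps$, and the $\T$-orbit of $(\Delta^\T_{\eps\varphi})_\caln$ is independent of $\eps$.
\item $\Delta^\T_{\eps\varphi}$ exists for every unit $\eps$, and $\mult_0\Delta^\T_{\eps\varphi}$ is independent of $\eps$.
\end{enumerate}
\end{Btheorem}

\begin{proof}
Lemma \ref{lem:impl} and Proposition \ref{prop:tame} show that (i) implies (ii). Since $\mult_0D=\mult_0D_\caln$, (ii) implies (iii). We assume (iii) and $\kappa(\varphi)<\infty$, and we look for a contradiction. By Lemma \ref{lem:res}, we have $p\geq2$.

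For a polynomial map $\alpha:\C^N\to\C^p$, put
\[
\varphi_\alpha:=(e^{\alpha_1}f_1,\dots,e^{\alpha_p}f_p),\qquad L_\alpha:=\{\xi=d_y(s\cdot\alpha)\},\qquad C_\alpha:=W\cap L_\alpha.
\]
Here $L_\alpha\simeq U\times\Pp^{p-1}$. Passing from $\varphi$ to $\varphi_\alpha$ adds $d(s\cdot\alpha)$ to $\omega_s$. So above $\varphi^{-1}(\T)$, the intersection $C_\alpha$ is identified with $K_{\varphi_\alpha}$, multiplicities included. Let $R_\alpha\subset C_\alpha$ consist of the points which lie above $Z(f_1\cdots f_p)$ or are not isolated in their fiber of $C_\alpha\to X$.

As $\kappa(\varphi)<\infty$, there is a sequence $(y_k,[\xi_k:s_k])\in W$ with $y_k\in\varphi^{-1}(0)\setminus\{x\}$, $|s_k|=1$ and $(y_k,\xi_k,s_k)\to(x,\xi_0,s_0)$. Choose a linear map $\alpha_0$ with $d(s_0\cdot\alpha_0)=\xi_0$.

\smallskip
{\bf Claim 1:} \emph{For almost every homogeneous quadratic map $Q$, the map $\alpha:=\alpha_0+Q$ satisfies $\dim C_\alpha\leq p-1$ and $\dim R_\alpha\leq p-2$.}

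By Lemma \ref{lem:res}, the fiber of $C_\alpha$ above $x$ lies in a countable union of hyperplanes of $\Pp^{p-1}$. So it has dimension at most $p-2$.

For $y\neq x$, the map $Q\mapsto d_yQ$ is onto the space of linear maps. Containing a given point with $y\neq x$ and $s\neq0$ thus imposes $N$ independent affine conditions on $Q$. Hence, if $S$ is an analytic set, then $S\cap L_\alpha\cap\{y\neq x\}$ has dimension at most $\dim S-N$ for almost every $Q$. We apply this to $W$, and to the part of $W$ above $X\setminus X^\circ$, which has dimension at most $N+p-2$.

It remains to bound $R_\alpha$ above $X^\circ$. There, the fibers of $C_\alpha\to X$ are linear subspaces of $\Pp^{p-1}$. The triples formed by $y\in X^\circ$, a line of $\Pp^{p-1}$ and a point of this line depend on $n+2p-3$ parameters. Asking that the line lie in the fiber above $y$ imposes $2n$ independent conditions on $Q$. For almost every $Q$, this part of $R_\alpha$ has dimension at most $2p-3-n\leq p-3$. The claim is proved.

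\smallskip
Fix such an $\alpha$, and let $\beta$ denote a variable linear map $\C^N\to\C^p$.

\smallskip
{\bf Claim 2:} \emph{There is a holomorphic germ $P(u,\beta)$ such that $P(\cdot,0)$ defines $\Delta^\T_{\varphi_\alpha}$, with the following property. If $(y,\beta)$ is close to $(x,0)$, and if $y\in\varphi^{-1}(0)\setminus\{x\}$ lies in the image of $C_{\alpha+\beta}$, then $\mult_0\Delta^\T_{\varphi_{\alpha+\beta}}<\ord_0P(\cdot,\beta)$.}

The sets $C_{\alpha+\beta}$ are the fibers of an analytic set $\calc$, which is proper over the space of pairs $(y,\beta)$. The sets $R_{\alpha+\beta}$ are the fibers of a closed analytic subset of $\calc$. By semicontinuity of fiber dimension, the bounds of Claim 1 hold for $\alpha+\beta$ when $\beta$ is small, after shrinking $U$. Every component of $C_{\alpha+\beta}$ has dimension at least $p-1$. So each one has dimension exactly $p-1$, meets the part above $\varphi^{-1}(\T)$, and has an image of dimension $p-1$ in $X$.

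In particular, the image of $C_\alpha$ is $\Xi^\T_{\varphi_\alpha}$. By (iii), it meets $\varphi^{-1}(0)$ only at $x$. Therefore the map $(y,\beta)\mapsto(\varphi_{\alpha+\beta}(y),\beta)$ is finite at $(x,0)$ on the image of $\calc$. Choose a finite representative, and let $P(u,\beta)$ define the direct image of the intersection cycle $\calc$. By the projection formula, $P(\cdot,\beta)$ defines the direct image of $W\cdot L_{\alpha+\beta}$.

The germ of this divisor at $0$ is a sum of non-zero effective divisors, one for each point of $\varphi^{-1}(0)$ in the image of $C_{\alpha+\beta}$. The contribution of $x$ is $\Delta^\T_{\varphi_{\alpha+\beta}}$, and it is the only one for $\beta=0$. The claim follows.

\smallskip
The covectors $\xi_k-d_{y_k}(s_k\cdot\alpha)$ tend to $0$, and $|s_k|=1$. So there are linear maps $\beta_k\to0$ such that $(y_k,[\xi_k:s_k])\in C_{\alpha+\beta_k}$. For large $k$, Claim 2 and the semicontinuity of the order give
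\[
\mult_0\Delta^\T_{\varphi_{\alpha+\beta_k}}<\ord_0P(\cdot,\beta_k)\leq\ord_0P(\cdot,0)=\mult_0\Delta^\T_{\varphi_\alpha}.
\]
This contradicts (iii).
\end{proof}

\begin{remark}
For $p=2$, an invariant survives even when these conditions fail. The closure of the part of $W$ above $\varphi^{-1}(0)\setminus\{x\}$ has dimension at most $N$, so its fiber above $x$ has dimension at most $N-1$. For a general linear $\alpha$, this fiber misses $L_\alpha$, which means that $\varphi_\alpha$ is tame. Thus \emph{every} pair of principal divisors on $(X,x)$ has tame equations. By Proposition \ref{prop:tame}, all of them give the same initial Newton curve, up to toric automorphisms.
\end{remark}

\section{Completeness of the invariant in families of normal surfaces}
\label{sec:compl}

In this section we prove Theorem D by integrating a vector field on a simultaneous resolution.
\medskip

\begin{definition}
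An {\bf equisingular family} consists of a holomorphic submersion $t:\caly\to\mathbb{D}$ from a threefold to a disk, and of holomorphic functions $f,g$ on $\caly$, such that:
\begin{itemize}
\item the set $Z(fg)$ is locally $Z(z_1)$ or $Z(z_1z_2)$, in coordinates $(z_1,z_2,t)$;
\item the set $\boxed{\cale}:=\{f=g=0\}$ is proper over $\mathbb{D}$;
\item each fiber $(Y_t,\cale_t)$ is a resolution, with simple normal crossings exceptional divisor $\cale_t$, of a normal surface singularity $(S_t,x_t)$.
\end{itemize}
Its members are the finite morphisms $\boxed{\varphi_t}:(S_t,x_t)\to(\C^2,0)$ induced by $(f,g)$.
\end{definition}

As before, let $v_j$ be the vector of orders of $(f,g)$ along a component $E_j$ of $Z(fg)$. If $E_j\subset\cale$, write $v_j=d_j(a,b)$ with $a,b$ coprime, and let $h_j$ be the restriction of $f^b/g^a$ to $E_j$. Its zeros and poles lie on the double curves of $Z(fg)$, so its degree on the curve $E_{j,t}$ is independent of $t$. We call $E_j$ {\bf dicritical} if this degree is positive.

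We use the following consequence of Delgado and Maugendre's \cite[Theorem 4]{DM 21}, in the form given by \cite[Theorem 3.6 and Proposition 8.2]{GP 24}. Those statements concern a resolution on which $f^b/g^a$ has no indeterminacy, but further blow ups change neither the curve $E_{j,t}$ nor the function $h_j$.

\begin{proposition}\label{prop:DM}
Let $\lambda\in\C^*$ be the value of $h_j$ on $E_{j,t}$ if $E_j$ is not dicritical, or a critical value of $h_j$ on $E_{j,t}$ if $E_j$ is dicritical. Then $Z(u_1^b-\lambda u_2^a)$ is a component of $\init_{(a,b)}\Delta_{\varphi_t}$.
\end{proposition}

\begin{Dtheorem}
For an equisingular family, the following are equivalent:
\begin{enumerate}[(i)]
\item $(\Delta_{\varphi_t})_\caln$ is independent of $t$.
\item For all $t,t'$, one has $\varphi_{t'}\circ\Phi=\eps\varphi_t$ for some homeomorphism $\Phi:(S_t,x_t)\to(S_{t'},x_{t'})$ and some continuous unit $\eps$ with $\eps(x_t)=(1,1)$.
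\end{enumerate}
\end{Dtheorem}

\begin{proof}
Theorem A (2) shows that (ii) implies (i). Assume (i). The values $\lambda$ of Proposition \ref{prop:DM} then belong to a finite set $\Sigma$ independent of $t$. In particular, $h_j$ is constant on the whole of each non-dicritical component $E_j$. As (ii) defines an equivalence relation, it suffices to compare a given member, say $\varphi_0$, with the nearby ones.

Blow up the double curves $E_i\cap E_j$ for which $v_i$ and $v_j$ are proportional. The new components are not dicritical. So we may assume that along each such curve, at least one of the two components is not dicritical.

\smallskip
{\bf Claim:} \emph{Near each point $o\in\cale_0$ there is a holomorphic vector field $\vartheta$, tangent to $Z(fg)$, such that $\vartheta(t)=1$, $\vartheta(f)=0$, and $\vartheta(g)/g$ vanishes on $\cale$.}

If $o$ lies on two components with independent vectors $v_j$, then $df/f$, $dg/g$ and $dt$ form a basis of logarithmic $1$-forms. We take for $\vartheta$ the last vector of the dual basis.

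Otherwise, all components through $o$ lie in $\cale$ and have the same pair $(a,b)$, and $h:=f^b/g^a$ is invertible at $o$. Put $\lambda:=h(o)$. Choose coordinates such that these components are $E_1=Z(z_1)$ and possibly $E_2=Z(z_2)$, the latter being non-dicritical. Thus $h=\lambda$ on $E_2$.

We can arrange that $h|_{E_1}$ depends only on $z_2$. This is clear if $E_1$ is not dicritical. Otherwise, let $k$ be the order at $o$ of $h-\lambda$ on $E_{1,0}$. For small $t$, the function $h-\lambda$ has $k$ zeros and $k-1$ critical points near $o$ on $E_{1,t}$, counted with multiplicities. The corresponding critical values of $h$ are close to $\lambda$ and lie in $\Sigma$, so they equal $\lambda$. It follows that the $k$ zeros coincide. By Weierstrass preparation, $h-\lambda=\zeta(z_2,t)^k$ on $E_1$, where $(\zeta,t)$ are coordinates on $E_1$. If $E_2$ is present, then $\zeta(0,t)=0$. So we may replace $z_2$ by $\zeta$.

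Since $z_1\partial_{z_1}f/f$ is invertible, there is a holomorphic function $\gamma$ such that $\vartheta:=\partial_t+\gamma z_1\partial_{z_1}$ satisfies $\vartheta(f)=0$. The function $\vartheta(h)$ vanishes on $E_1$, where $\vartheta=\partial_t$. It vanishes on $E_2$, where $h$ is constant. As $\vartheta(g)/g=-\vartheta(h)/(ah)$, the claim follows.

\smallskip
A partition of unity gives a smooth vector field $\vartheta$ of type $(1,0)$ near the compact set $\cale_0$, with the same properties, and with $\vartheta(g)/g$ smooth. For small $t'\in\C$, let $(\Phi_r)_{0\leq r\leq1}$ be the flow of the real vector field $t'\vartheta+\overline{t'\vartheta}$. It preserves $\cale$, and $\Phi_1$ is a diffeomorphism of germs $(Y_0,\cale_0)\to(Y_{t'},\cale_{t'})$. Moreover,
\[
f\circ\Phi_1=f,\qquad g\circ\Phi_1=g\,\exp\Big(t'\int_0^1\frac{\vartheta(g)}{g}\circ\Phi_r\ dr\Big),
\]
and the exponential equals $1$ on $\cale_0$. Topologically, $S_t$ is obtained from $Y_t$ by collapsing $\cale_t$ to a point. Hence $\Phi_1$ and the exponential descend to the required homeomorphism and continuous unit.
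\end{proof}

\begin{thebibliography}{00}

\bibitem{A 75} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}. Comment. Math. Helv. {\bf 50} (1975), 233--248.

\bibitem{BMM 02} J. Brian\c{c}on, Ph. Maisonobe, M. Merle, \emph{\'Eventails associ\'es \`a des fonctions analytiques}. Proc. Steklov Inst. Math. {\bf 238} (2002).

\bibitem{DM 21} F. Delgado, H. Maugendre, \emph{Pencils and critical loci on normal surfaces}. Rev. Mat. Complut. {\bf 34} (2021), 691--714.

\bibitem{DM 24} F. Delgado, H. Maugendre, \emph{On the image of a curve in a normal surface by a plane projection}. Rev. Real Acad. Cienc. Exactas Fis. Nat. Ser. A-Mat. {\bf 120}, 38 (2026).

\bibitem{D 04} A. Dimca, \emph{Sheaves in topology}. Springer, 2004.

\bibitem{D 69} R. N. Draper, \emph{Intersection theory in analytic geometry}. Math. Ann. {\bf 180} (1969), 175--204.

\bibitem{E 13} A. Esterov, \emph{The discriminant of a system of equations}. Adv. Math. {\bf 245} (2013), 534--572.

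\bibitem{F 98} W. Fulton, \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem{GGL 15} E. R. Garc\'{\i}a Barroso, J. Gwo\'zdziewicz, A. Lenarcik, \emph{Non-degeneracy of the discriminant}. Acta Math. Hungar. {\bf 147} (2015), 220--246.

\bibitem{GP 24} E. R. Garc\'{\i}a Barroso, P. Popescu-Pampu, \emph{A Eudoxian study of discriminant curves associated to normal surface singularities}. arXiv:2410.21250, version dated 20 February 2026.

\bibitem{GGP 22} B. Gryszka, J. Gwo\'zdziewicz, A. Parusi\'nski, \emph{Initial Newton polynomial of the discriminant}. Bull. London Math. Soc. {\bf 54} (2022), 1584--1594.

\bibitem{H 77} H. Hironaka, \emph{Stratification and flatness}. In \emph{Real and complex singularities (Oslo, 1976)}, 199--265, Sijthoff \& Noordhoff, 1977.

\bibitem{KK 79} M. Kashiwara, T. Kawai, \emph{On holonomic systems for $\prod_{l=1}^N(f_l+\sqrt{-1}\,0)^{\lambda_l}$}. Publ. Res. Inst. Math. Sci. {\bf 15} (1979), 551--575.

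\bibitem{M 74} R. MacPherson, \emph{Chern classes for singular algebraic varieties}. Ann. of Math. {\bf 100} (1974), 423--432.

\bibitem{M 08} F. Michel, \emph{Jacobian curves for normal complex surfaces}. Contemp. Math. {\bf 475} (2008), 135--150.

\bibitem{S 85} C. Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux}. Ast\'erisque {\bf 130} (1985), 161--192.

\bibitem{S 90} C. Sabbah, \emph{Modules d'Alexander et $\mathcal{D}$-modules}. Duke Math. J. {\bf 60} (1990), 729--814.

\bibitem{Si 25} B. Sigur{\dh}sson, \emph{On the Jacobian polygon and {\L}ojasiewicz exponent of isolated complex hypersurface singularities}. arXiv:2509.06150.

\bibitem{V 83} J.-L. Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}. Ast\'erisque {\bf 101--102} (1983), 332--364.

\end{thebibliography}
\end{document}
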